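\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\smallskip\noindent{\it #1: \ }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\title{A joint upper bound on the face numbers\\
of centrally symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write the number of $(k-1)$-dimensional faces of a centrally symmetric
$d$-polytope with $n$ vertices as $(1-\mu_k)\binom nk$. Barvinok and Novik
proved, up to a term that vanishes as $n$ grows, that $\log_2(1/\mu_k)\le d$
for each $2\le k\le d/2$. We show that all face numbers obey one common bound:
$$\log_2\frac1{\mu_2}+\sum_{k\ge M}\log_k\frac1{\mu_k}\le(1+o(1))\,d$$
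as $M$ grows, uniformly in $d$ and $n$. Up to a constant factor in the
dimension, there is no other restriction. Namely, for any
$0<\theta_2\le\dots\le\theta_K<1$, the least dimension in which one can have
$\mu_k\le\theta_k$ for all $k\le K$ with arbitrarily many vertices is within
absolute constant factors of $\sum_{k=2}^K\log_k(k/\theta_k)$.
\end{abstract}

\section{Introduction and main results}

By McMullen's Upper Bound Theorem \cite{McM}, a single $d$-dimensional
polytope with $n$ vertices, the cyclic polytope, has the largest possible
number of faces in every dimension. In it, any $k\le d/2$ vertices span a
face. Barvinok and Novik \cite{BN} showed that under central symmetry a
proportion of at least about $2^{-d}$ of the $k$-sets must fail to span
faces, however large $n$ is. Their bound concerns one $k$ at a time. In this
paper we determine, up to a constant factor in $d$, which sequences of such
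proportions can be achieved by one polytope.

We fix some terminology. A polytope $P\subset\R^d$ is {\em centrally
symmetric}, or {\em cs}, if $P=-P$. A $d$-polytope is a convex polytope of
dimension $d$, and $f_j(P)$ is the number of its $j$-dimensional faces. We
always assume that $d\ge2$. Logarithms without a subscript are to base~$2$.

\subsection{Deficiencies and the dimension}

For a cs $d$-polytope $P$ with $n$ vertices and for $2\le k\le d$, we call
$$\mu_k=\mu_k(P)=1-f_{k-1}(P)\Big/\binom nk$$
the $k$th {\em deficiency} of $P$. The upper bounds in
\cite[Theorems 1.3 and 1.4]{BN} say that $\mu_k\ge2^{-d}-o(1)$ as
$n\to\infty$. Our main result strengthens them as follows.

\begin{theorem}\label{upper}
For every $\eta>0$ there is an integer $M>2$, depending on $\eta$ alone, such
that every cs $d$-polytope satisfies
\begin{equation}\label{main}
\log_2\frac1{\mu_2}+\sum_{k=M}^d\log_k\frac1{\mu_k}\ \le\ (1+\eta)\,d.
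\end{equation}
In addition,
\begin{equation}\label{product}
\mu_2\,\mu_3\cdots\mu_K\ \ge\ K^{-d}\quad\text{for}\quad 2\le K\le d.
\end{equation}
Consequently, there is an absolute constant $C_0$ such that
\begin{equation}\label{total}
\sum_{k=2}^d\log_k\frac1{\mu_k}\ \le\ C_0\,d.
\end{equation}
\end{theorem}

Nothing is assumed about the number of vertices. The coefficient of $d$ in
(\ref{main}) cannot be made smaller than $1$, see Lemma~\ref{edges}.
Inequality (\ref{total}) has the following converse.

\begin{theorem}\label{lower}
There is an absolute constant $C$ with the following property. Suppose that
$0<\theta_2\le\dots\le\theta_K<1$, that
$$d\ \ge\ C\sum_{k=2}^K\log_k\frac{k}{\theta_k},$$
and that $n\ge2d$ is even. Then some cs $d$-polytope with $n$ vertices
satisfies $\mu_k\le\theta_k+k^2/n$ for all $k=2,\dots,K$.
\end{theorem}

Let $d(\theta_2,\dots,\theta_K)$ be the least $d\ge K$ for which there are cs
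$d$-polytopes with arbitrarily many vertices and with $\mu_k\le\theta_k$ for
all $k=2,\dots,K$. The two theorems determine its order of magnitude.

\begin{theorem}\label{dimension}
There are absolute constants $c,C>0$ such that for all $K\ge2$ and all
$0<\theta_2\le\dots\le\theta_K<1$,
$$c\sum_{k=2}^K\log_k\frac k{\theta_k}\ \le\ d(\theta_2,\dots,\theta_K)\ \le\
C\sum_{k=2}^K\log_k\frac k{\theta_k}.$$
\end{theorem}

Monotonicity of the $\theta_k$ costs no generality: a cs polytope can be made
simplicial without lowering its face numbers, and then $\mu_k$ is
non-decreasing by double counting, cf.\ \cite[Proposition 2.2]{BN}.

Let us say that $P$ is {\em nearly extremal for $k$} if $\mu_k(P)$ is at most
twice the smallest value of $\mu_k$ among cs polytopes with the same
dimension and number of vertices. Every maximizer of $f_{k-1}$ has this
property.

\begin{theorem}\label{extremal}
There are absolute constants $c,C>0$ such that the following holds for every
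cs $d$-polytope $P$ with $n$ vertices.
\begin{itemize}
\item[(1)] If $n\ge2^d$ and $P$ is nearly extremal for $2$, then $P$ is not
nearly extremal for any $k$ with $C\le k\le cd$.
\item[(2)] If $n\ge2^d$, then the sum of $1/k$ over all $2\le k\le cd$ for
which $P$ is nearly extremal is at most $C$.
\item[(3)] If $d\ge C$ and $n\ge d^C$, then $P$ fails to be nearly extremal
for some $2\le k\le cd$.
\end{itemize}
\end{theorem}

We now compare these results with earlier work, which is surveyed in
\cite[Section 4]{Tale}. The upper bounds on face numbers recorded there are
those of \cite{BN}. On the side of constructions, Barvinok, Lee, and Novik
\cite{BLN2} found cs polytopes with arbitrarily many vertices and
$\mu_2\le3^{-\lfloor d/2-1\rfloor}$, and others with
$\mu_k\le k^22^{-3d/(20k^22^k)}$. In \cite{BLN1} they obtained
$\mu_k\le k^{-\alpha}$, for any fixed $\alpha$, in dimension $k^{1+o(1)}$.
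Linial and Novik \cite{LN} solved up to constants the related problem in
which {\em all} $k$-sets without antipodal pairs must span faces; in that
problem the number of vertices is bounded.

All these results treat a single $k$. For a single $k\le cd$,
Theorem~\ref{dimension} shows that the least deficiency is
$k^{-\Theta(d/k)}$ when $n$ is large. The joint behavior is different. For
instance, given $\gamma>0$, inequality (\ref{total}) shows that for large $d$
no cs $d$-polytope satisfies even the weaker bounds $\mu_k\le2^{-\gamma d/k}$
for all $2\le k\le\gamma d$, because $\sum 1/(k\log k)$ diverges. If $\gamma$
is small and the exponent is divided by $(\log\log4k)^2$, such polytopes
exist by Theorem~\ref{lower}.

It was conjectured in \cite{BN} that bicyclic polytopes have asymptotically
the most faces in all dimensions, and Novik \cite[Section 4]{Tale} asked
whether any cs polytope maximizes all face numbers at once. By
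Theorem~\ref{extremal}(2), for $n\ge2^d$ it takes $\Omega(\log d)$ different
polytopes to attain all the maxima, even approximately.

The paper is organized as follows. Section 2 contains an entropy form of the
volume argument of \cite{BN} and the proof of (\ref{product}). In Section 3
we show that the dimensions needed by different ranges of $k$ add up, which
gives (\ref{main}). Theorems \ref{lower} and \ref{dimension} are proved in
Section 4, and Theorem~\ref{extremal} in Section 5. Section 6 lists what
remains open.

\section{Faces and entropy}

Danzer and Gr\"unbaum \cite{DG} bounded the size of an antipodal set by
packing translates of its convex hull. Translates by vertices were used in
\cite{BN}, and translates by barycenters of faces in \cite{LN}. We translate
by random sums of vertices and use entropy in place of volume. We write $H$
for entropy and $I$ for mutual information; see \cite{CT} for their standard
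properties.

\subsection{Preliminaries}

Throughout Sections 2 and 3, $P\subset\R^d$ is a cs $d$-polytope with vertex
set $V$, $|V|=n$, and $\|\cdot\|$ is the norm with unit ball $P$. Let
$v_1,v_2,\dots$ be independent and uniformly distributed in $V$. For $m\ge0$,
let $F_m$ be the random set of linear functionals $f$ such that $|f|\le1$ on
$P$ and $f(v_1)=\dots=f(v_m)=1$. It defines a random seminorm
$$\|x\|_m=\max_{f\in F_m}|f(x)|,$$
which we take to be zero if $F_m=\emptyset$. Note that
$\|x\|_m\le\|x\|_0=\|x\|$. For $k\ge2$, put
$$\varepsilon_k=\Pr(F_k=\emptyset)\quad\text{and}\quad
e_k=\log(1/\varepsilon_k).$$
Thus $\varepsilon_k$ is the probability that no proper face contains
$v_1,\dots,v_k$. It is positive, since $v_2$ may equal $-v_1$, and
$e_2\ge e_3\ge\dots\ge0$.

\begin{lemma}\label{compare}
We have $\varepsilon_k\le\mu_k$ for $2\le k\le d$.
\end{lemma}
\begin{proof}
Choose $k$ affinely independent vertices in each $(k-1)$-face. Different
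faces give different sets, so a uniformly random $k$-subset of $V$ lies in a
proper face with probability at least $1-\mu_k$. We obtain such a random
subset by completing $\{v_1,\dots,v_k\}$ at random to a set of size $k$.
\end{proof}

\subsection{Locating a sum of vertices}

The next lemma says that if there are many faces, then it takes much
information to locate a sum of vertices to within distance $1$.

\begin{lemma}\label{info}
Let $0\le a<b$, and let $Z$ be a random vector in $\R^d$ such that
$$\|v_{a+1}+\dots+v_b-Z\|_a<1$$
almost surely. Then
$$\sum_{k=a+2}^{b+1}e_k\ \le\ I(v_{a+1},\dots,v_b;\,Z\mid v_1,\dots,v_a).$$
\end{lemma}
\begin{proof}
Fix $a<i\le b$ and let $T_i=(v_1,\dots,v_a,v_{i+1},\dots,v_b)$. Given
$(T_i,Z)$, let $(w_{a+1},\dots,w_i)$ be a conditionally independent copy of
$(v_{a+1},\dots,v_i)$. The hypothesis also holds with the copy in place of
the original. Hence, almost surely,
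$$\Big\|\sum_{s=a+1}^i(v_s-w_s)\Big\|_a<2.$$
For $f\in F_i\subset F_a$ this gives $\sum_{s=a+1}^i(1-f(w_s))<2$. All terms
are non-negative, so $f(-w_i)<1$. Therefore, almost surely no proper face
contains $v_1,\dots,v_i,-w_i$.

It follows that $(v_1,\dots,v_i,w_i)$ takes at most
$\varepsilon_{i+1}n^{i+1}$ values. Since $(v_1,\dots,v_i)$ is uniform in
$V^i$ and $w_i$ is uniform in $V$, we get
$$e_{i+1}\le I(w_i;\,v_1,\dots,v_i)\le I(w_i;\,T_i,Z)=I(v_i;\,T_i,Z)
=I(v_i;\,Z\mid T_i).$$
The second step is the data processing inequality, and the last one holds
because $v_i$ is independent of $T_i$. Now sum over $i$ and use the chain
rule.
\end{proof}

\begin{proposition}\label{prod}
For all $K\ge2$ we have $\varepsilon_2\cdots\varepsilon_K\ge K^{-d}$.
\end{proposition}
\begin{proof}
Let $U$ be uniform in the interior of $P$ and independent of the $v_i$. Apply
Lemma~\ref{info} with $a=0$, $b=K-1$, and $Z=v_1+\dots+v_b+U$. The mutual
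information is the differential entropy of $Z$ minus that of $U$. As $Z$
takes values in $KP$, this difference is at most $d\log K$.
\end{proof}

In particular, by monotonicity, every cs $d$-polytope with $n$ vertices has
$$f_{k-1}\le\big(1-k^{-d/(k-1)}\big)\binom nk\quad\text{for}\quad
2\le k\le d.$$

\section{The joint upper bound}

Proposition~\ref{prod} bounds $\sum e_k/\log k$ by roughly $d$ over any range
of $k$ in which $\log k$ is nearly constant. We must show that all these
ranges together contribute no more than that. To each range we attach a large
finite set whose differences are detected by the seminorm $\|\cdot\|_m$ of
that range, but are almost invisible to the seminorms of the later ranges.
Such sets behave as if they lay in independent subspaces.

\subsection{A packing lemma}

\begin{lemma}\label{packing}
Let $0<\eta\le1$, and let $b_1,\dots,b_J$ satisfy $b_1\ge32/\eta$ and
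$b_{j+1}\ge2b_j$. Put
$$\omega_0=1,\qquad\omega_j=(b_1\cdots b_j)^2,\qquad
\delta_j=\frac1{32\,\omega_j}.$$
Let $p_0$ be a norm on $\R^d$, and let $p_1,\dots,p_J\le p_0$ be seminorms.
Let $A_0,\dots,A_J\subset\R^d$ be non-empty finite sets such that any
distinct $x,x'\in A_j$ satisfy
\begin{itemize}
\item[(a)] $p_0(x-x')=2$ if $j=0$;
\item[(b)] $p_0(x-x')\le2b_j$ and $p_j(x-x')\ge1$ if $j\ge1$;
\item[(c)] $p_l(x-x')\le\delta_l$ for all $l>j$.
\end{itemize}
Then
$$\frac{\log|A_0|}{\log(2+\eta)}+\sum_{j=1}^J\frac{\log|A_j|}{\log(5b_j)}
\ \le\ d.$$
\end{lemma}
\begin{proof}
We use the elements of $A_j$ as digits in base $\tau_j$, where
$\tau_0=2+\eta$ and $\tau_j=5b_j$ for $j\ge1$. For a large $T$, let
$r_j=\lfloor\log T/\log\tau_j\rfloor$ and consider all sums
$$\sum_{j=0}^J\ \sum_{r=0}^{r_j-1}\tau_j^{\,r}x_{j,r}\quad\text{with}\quad
x_{j,r}\in A_j.$$
Take two different arrays of digits. Write the difference of their sums as
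$y=y_0+\dots+y_J$, where $y_j$ is the contribution of $A_j$. Let
$\rho_j=\tau_j^{\,r}$ for the largest $r$ at which the digits from $A_j$
differ, and let $\rho_j=0$ if there is no such $r$. The lower powers of
$\tau_j$ add up to at most $\rho_j/(\tau_j-1)$. Hence
\begin{gather*}
\eta\rho_0\le p_0(y_0)\le4\rho_0,\\
p_j(y_j)\ge\rho_j/2\quad\text{and}\quad p_0(y_j)\le4b_j\rho_j
\quad\text{for}\quad j\ge1,\\
p_l(y_j)\le2\delta_l\rho_j\quad\text{for}\quad l>j.
\end{gather*}
In particular, $p_0(y)\le(J+2)T$, as $\rho_j\le T/\tau_j$.

Choose $l$ that maximizes $\omega_l\rho_l$. Then $\rho_l\ge1$ and
$\rho_j\le\rho_l\omega_l/\omega_j$ for all $j$. Therefore,
$$\sum_{j<l}p_l(y_j)\le\frac{\rho_l}{16}\sum_{j<l}\frac1{\omega_j}
\le\frac{\rho_l}8\quad\text{and}\quad
\sum_{j>l}p_l(y_j)\le4\rho_l\sum_{j>l}\frac1{b_j}\le\frac{\eta\rho_l}4.$$
If $l\ge1$, we get $p_l(y)\ge\frac12-\frac18-\frac14=\frac18$. If $l=0$, the
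first sum is empty and $p_0(y)\ge3\eta/4$. In both cases $p_0(y)\ge\eta/8$.

Thus the open $p_0$-balls of radius $\eta/16$ centered at our sums are
disjoint, and they lie in a ball of radius $(J+2)T+\eta/16$. Comparing
volumes, we obtain
$$\prod_{j=0}^J|A_j|^{r_j}\le\big(1+16(J+2)T/\eta\big)^d.$$
Take logarithms, divide by $\log T$, and let $T\to\infty$.
\end{proof}

\subsection{Adding up the ranges}

\begin{proposition}\label{weighted}
For every $\eta'>0$ there is $M>2$, depending on $\eta'$ alone, such that
$$e_2+\sum_{k\ge M}\frac{e_k}{\log k}\le(1+\eta')\,d.$$
\end{proposition}
\begin{proof}
Fix an integer $q\ge2$ and put $\eta=1/q$. Let $t_1\ge2q$ be an integer that
is sufficiently large in terms of $q$, and let $J$ be arbitrary. For
$1\le j\le J$ set
$$t_j=t_1+(j-1)q,\qquad a_j=2^{(t_j-q+1)^2},\qquad b_j=2^{t_j^2}.$$
Put also $a_0=0$ and $b_0=1$, and let $\delta_j$ be as in
Lemma~\ref{packing}. We call the indices $a_j<i\le b_j$ the $j$th {\em
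block}, and denote by $S_j$ the sum of the $v_i$ over this block. In
particular, $S_0=v_1$.

\smallskip
{\em Step 1: long sums say little about earlier blocks.} For $1\le l\le J$,
fix a partition of $a_lP$ into at most $(1+4a_l/\delta_l)^d$ pieces of
$\|\cdot\|$-diameter at most $\delta_l$. It can be obtained from a maximal
$\delta_l/2$-separated set. Let $Y_l$ be the piece that contains
$v_1+\dots+v_{a_l}$. Since $\log(1/\delta_l)\le5+2t_l^3$, we have
$H(Y_l)\le3t_l^3d$. For $0\le j\le J$ put
$$Y_{>j}=(Y_{j+1},\dots,Y_J)\quad\text{and}\quad
\lambda_j=I(v_1,\dots,v_{b_j};\,Y_{>j}),$$
so that $\lambda_J=0$.

For $j<J$, split $v_1,\dots,v_{a_{j+1}}$ into $a_{j+1}/b_j$ groups of size
$b_j$. The groups are independent, and $Y_{>j}$ does not change when they are
permuted. Mutual information is superadditive over independent variables, so
$$\frac{a_{j+1}}{b_j}\,\lambda_j\le I(v_1,\dots,v_{a_{j+1}};\,Y_{>j})
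\le H(Y_{j+1})+\lambda_{j+1}.$$
Here $a_{j+1}/b_j\ge2^{t_{j+1}}$. By downward induction,
$\lambda_j\le4t_{j+1}^32^{-t_{j+1}}d$. As $t_1$ is large,
\begin{equation}\label{leak}
\lambda_0+\dots+\lambda_J\le\eta d.
\end{equation}

\smallskip
{\em Step 2: the sets $A_j$.} Let $X_j$ be the finite set of those values of
$S_j$ that are compatible with the observed value of $Y_{>j}$. Its
$\|\cdot\|$-diameter is at most $2b_j$. We claim that
\begin{equation}\label{invisible}
\|x-x'\|_{a_l}\le\delta_l\quad\text{for all}\quad x,x'\in X_j
\quad\text{and}\quad l>j.
\end{equation}
Indeed, $x$ is the sum over the $j$th block of some sequence of vertices
$w_1,w_2,\dots$ that yields the same $Y_l$ as $v_1,v_2,\dots$. For
$f\in F_{a_l}$ we have
$$\sum_{i=1}^{a_l}\big(1-f(w_i)\big)
=f\Big(\sum_{i=1}^{a_l}v_i-\sum_{i=1}^{a_l}w_i\Big)\le\delta_l.$$
The terms on the left are non-negative, and $b_j\le a_l$. Hence $f(x)$ lies
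in the interval $[\,b_j-a_j-\delta_l,\ b_j-a_j\,]$. So does $f(x')$, and
(\ref{invisible}) follows.

Let $A_0$ be a largest subset of $X_0$ in which all pairwise
$\|\cdot\|$-distances equal $2$. For $j\ge1$, let $A_j$ be a maximal subset
of $X_j$ in which all pairwise $\|\cdot\|_{a_j}$-distances are at least $1$.
We choose $A_j$ as a function of $W_j=(v_1,\dots,v_{a_j})$ and $Y_{>j}$. For
every outcome, Lemma~\ref{packing} applies with $p_j=\|\cdot\|_{a_j}$. Thus
\begin{equation}\label{expected}
\frac{\E\log|A_0|}{\log(2+\eta)}
+\sum_{j=1}^J\frac{\E\log|A_j|}{\log(5b_j)}\le d.
\end{equation}

\smallskip
{\em Step 3: the sets $A_j$ are large.} By Tur\'an's theorem, at least
$|X_0|^2/|A_0|$ ordered pairs $(v,w)\in X_0^2$ satisfy $\|v-w\|<2$. For such
a pair, no proper face contains $v$ and $-w$. Hence
$\varepsilon_2\ge|X_0|^2/(n^2|A_0|)$ for every outcome. Since
$\E\log|X_0|\ge H(v_1\mid Y_{>0})=\log n-\lambda_0$, we obtain
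\begin{equation}\label{first}
e_2\le\E\log|A_0|+2\lambda_0.
\end{equation}
For $j\ge1$, maximality of $A_j$ lets us choose $Z_j\in A_j$ with
$\|S_j-Z_j\|_{a_j}<1$. By Lemma~\ref{info},
\begin{equation}\label{others}
\begin{split}
\sum_{k=a_j+2}^{b_j+1}e_k
&\le I(v_{a_j+1},\dots,v_{b_j};\,Y_{>j}\mid W_j)+H(Z_j\mid W_j,Y_{>j})\\
&\le\lambda_j+\E\log|A_j|.
\end{split}
\end{equation}
We have $\log(2+\eta)\le1+\eta$, and $\log(5b_j)\le(1+\eta)\log a_j$ for
$j\ge1$ because $t_1$ is large. Combining (\ref{leak}) with
(\ref{expected})--(\ref{others}), we get
\begin{equation}\label{gaps}
e_2+\sum_{j=1}^J\ \sum_{k=a_j+2}^{b_j+1}\frac{e_k}{\log k}
\le(1+\eta)(1+2\eta)\,d.
\end{equation}

\smallskip
{\em Step 4: filling the gaps.} Inequality (\ref{gaps}) holds for all $J$ and
all $t_1\ge t$, where $t$ depends only on $q$. Let $J\to\infty$. The double
sum then covers the interval $2^{s^2}+2\le k\le2^{(s+1)^2}+1$ whenever
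$s\ge t_1$ and $s\not\equiv t_1\pmod q$. Averaging over
$t_1=t,\dots,t+q-1$ and putting $M=2^{(t+q)^2}+2$, we find that
$$e_2+(1-\eta)\sum_{k\ge M}\frac{e_k}{\log k}\le(1+\eta)(1+2\eta)\,d.$$
It remains to take $q$ large in terms of $\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma~\ref{compare}, inequalities (\ref{main}) and (\ref{product}) follow
from Propositions \ref{weighted} and \ref{prod}. For (\ref{total}), use
(\ref{main}) with $\eta=1$. By (\ref{product}), the terms with $k<M$
contribute at most $d\log M$.
\end{proof}

\section{Polytopes with many faces}

We now turn to Theorems \ref{lower} and \ref{dimension}.

\subsection{Exposed signed sets}

A {\em signed set} is a non-empty set $I\subset\{1,\dots,N\}$ together with
signs $\sigma_i=\pm1$ for $i\in I$. It is {\em exposed} in a configuration of
vectors $x_1,\dots,x_N$ if some linear functional $f$ satisfies
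$$f(x_i)=\sigma_i\quad\text{for}\quad i\in I\qquad\text{and}\qquad
|f(x_j)|<1\quad\text{for}\quad j\notin I.$$
An exposed set stays exposed when new coordinates are appended to the
vectors.

\begin{lemma}\label{complete}
Let $K\ge2$, $N\ge d\ge d'+K$, and $x_1,\dots,x_N\in\R^{d'}$. There is a cs
$d$-polytope with exactly $2N$ vertices $\pm\hat x_1,\dots,\pm\hat x_N$ such
that, for every exposed signed set with $|I|\le K$, the points
$\sigma_i\hat x_i$, $i\in I$, are the vertices of an $(|I|-1)$-dimensional
face.
\end{lemma}
\begin{proof}
Append to the $x_i$ Euclidean unit vectors of $\R^K$, any $K$ of which are
linearly independent. Now all singletons are exposed, and any $K$ of the
vectors are linearly independent. By this independence, exposed sets with
$|I|\le K$ stay exposed under small perturbations. Pad the vectors with zeros
and perturb them so that they span $\R^d$.
\end{proof}

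\subsection{A random configuration}

\begin{proposition}\label{base}
There is an absolute integer constant $C_1$ such that for all $K\ge2$ and all
$N$ there is a random configuration $x_1,\dots,x_N\in\R^{C_1K}$ in which each
signed set with at most $K$ elements is exposed with probability at least
$1-1/K$.
\end{proposition}

Random projections of the regular cross-polytope do not work for large $N$.
We project a configuration indexed by paths in a forest instead. As in
\cite{RV,CRPW}, the projection is analyzed by means of Gordon's theorem
\cite{Gor}; see also \cite[Section 3]{CRPW}. We use it in the following form.
Let $G$ be an $m\times p$ matrix and $g\in\R^p$ a vector, both with
independent standard Gaussian entries. Let $\Omega$ be a non-empty closed
subset of the unit sphere of $\R^p$, and let
$w=\E\max_{z\in\Omega}\langle g,z\rangle$. Then
$\E\min_{z\in\Omega}|Gz|\ge m/\sqrt{m+1}-w$. The minimum is a $1$-Lipschitz
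function of $G$. So if $w\le m/\sqrt{m+1}$, Gaussian concentration gives
\begin{equation}\label{gordon}
\Pr(\Omega\cap\ker G\ne\emptyset)\le
\exp\Big(-\tfrac12\big(m/\sqrt{m+1}-w\big)^2\Big).
\end{equation}
Here and below $|\cdot|$ is the Euclidean norm, and the constants in
$O(\cdot)$ are absolute.

\begin{proof}[Proof of Proposition \ref{base}]
Consider a forest with $K$ roots at level $0$, in which every node has
$2^{14}$ children labeled by $\{0,1\}^{14}$. For each $i=1,\dots,N$,
independently, choose a uniformly random root and a uniformly random infinite
path from it, with labels $z_1,z_2,\dots$. Let $u_l(i)$ be its node at level
$l$, and put
$$\xi_i=\sum_{s\ge1}2\cdot3^{-s}z_s\in[0,1]^{14}.$$
For a node $u$ reached by labels $z_1,\dots,z_l$, put
$T_u\xi=3^l\big(\xi-\sum_{s\le l}2\cdot3^{-s}z_s\big)$. If the $i$th path
passes through $u$, then $T_u\xi_i\in[0,1]^{14}$. For two paths with the same
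root,
\begin{equation}\label{cantor}
u_l(i)\ne u_l(j)\quad\text{implies}\quad|\xi_i-\xi_j|\ge3^{-l}.
\end{equation}

Almost surely, there is a first level $L$ at which all $N$ paths are
distinct. Let $\R^p$ be the direct sum of copies of $\R^{16}$, one for each
node of level at most $L$. Define $\Phi_i\in\R^p$ to have the component
$$10^{-l}\big(1,\ T_u\xi_i,\ |T_u\xi_i|^2\big)\quad\text{at}\quad u=u_l(i),
\quad l=0,\dots,L,$$
and zero components elsewhere. We let $x_i=G\Phi_i$, where $G$ is a standard
Gaussian $C_1K\times p$ matrix.

We identify $(\alpha,\beta,\gamma)\in\R\times\R^{14}\times\R$ with the
polynomial $\alpha+\langle\beta,y\rangle+\gamma|y|^2$. This space of
polynomials is invariant under translations and dilations of $y$. For
$h=(h_u)\in\R^p$ we then have
$$\langle h,\Phi_j\rangle
=\sum_{l=0}^L10^{-l}\,h_{u_l(j)}\big(T_{u_l(j)}\xi_j\big).$$

Fix a signed set with $|I|\le K$. For $i\in I$, let $\ell_i$ be the first
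level at which the $i$th path meets no other path indexed by $I$, and let
$u_i^*=u_{\ell_i}(i)$. The nodes $u_i^*$ are distinct, and none is an
ancestor of another.

\smallskip
{\em Step 1: the paths separate quickly.} Let $s_{ij}$ be the number of
common nodes of the paths $i\ne j$, and let $Q_{ij}=100^{s_{ij}}-1$. We have
$\Pr(s_{ij}\ge s)=K^{-1}2^{-14(s-1)}$ for $s\ge1$. Since $10^4<2^{14}$, it
follows that $\E Q_{ij}\le\E Q_{ij}^2=O(1/K)$. The conditional law of
$s_{ij}$ given the $i$th path does not depend on that path, so the $Q_{ij}$
with $i<j$ are pairwise independent. Hence their sum $Q$ over the pairs in
$I$ has mean and variance $O(K)$. Also, $\sum_{i\in I}100^{\ell_i}\le K+2Q$.
By Chebyshev's inequality, with probability at least $1-1/(2K)$,
\begin{equation}\label{depths}
\sum_{i\in I}100^{\ell_i}=O(K).
\end{equation}
From now on we fix paths that satisfy (\ref{depths}).

\smallskip
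{\em Step 2: the cone of supporting functionals is large.} Let $\N$ be the
closed convex cone of all $h\in\R^p$ such that, for some $\tau\ge0$,
$$\langle h,\Phi_i\rangle=\sigma_i\tau\quad\text{for}\quad i\in I
\qquad\text{and}\qquad|\langle h,\Phi_j\rangle|\le\tau\quad\text{for all }j.$$
We claim that a standard Gaussian $g\in\R^p$ satisfies
\begin{equation}\label{distance}
\E\dist(g,\N)^2=O(K).
\end{equation}
For $u$ at level $l$, put $g'_u=g_u$ if $|g_u|\le l$, and $g'_u=0$ otherwise.
There are $K2^{14l}$ nodes at level $l$, so Gaussian tail bounds give
$\E|g-g'|^2=O(K)$. The polynomial $R_u(\xi)=10^{-l}g'_u(T_u\xi)$ has
coefficients $O\big(l(9/10)^l\big)$. Therefore, for $i\in I$, the polynomial
$$R^{(i)}=\sum_{\ell_i<l\le L}R_{u_l(i)}$$
has coefficients $O(1)$.

Let $\tau$ be a large absolute constant. We obtain $h$ from $g'$ by two
changes for each $i\in I$. We put $h_u=0$ at all proper ancestors $u$ of
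$u_i^*$. At $u=u_i^*$ we define $h_u$ by the identity
$$10^{-\ell_i}h_u(T_u\xi)
=\sigma_i\tau\Big(1-\frac{|\xi-\xi_i|^2}{14}\Big)-R^{(i)}(\xi).$$
Then $|h_{u_i^*}|=O(10^{\ell_i})$, and $|h-g'|^2=O(K)$ by (\ref{depths}). To
prove (\ref{distance}) it remains to check that $h\in\N$.

If the $j$th path avoids all the nodes $u_i^*$, then
$|\langle h,\Phi_j\rangle|\le\sum_lO(l\,10^{-l})\le\tau$. Suppose that it
passes through $u_i^*$, and let $\Delta=|\xi_j-\xi_i|^2/14\in[0,1]$. Then
$$\langle h,\Phi_j\rangle=\sigma_i\tau(1-\Delta)
+\sum_{\ell_i<l\le L}\Big(R_{u_l(j)}(\xi_j)-R_{u_l(i)}(\xi_j)\Big).$$
The $l$th term of the sum vanishes if $u_l(j)=u_l(i)$. Otherwise it is
$O\big(l\,10^{-l}(1+9^l\Delta)\big)$, which is
$O\big(l(9/10)^l\Delta\big)$ by (\ref{cantor}). So the sum is at most
$\tau\Delta$ in absolute value. Thus $|\langle h,\Phi_j\rangle|\le\tau$ and
$\langle h,\Phi_i\rangle=\sigma_i\tau$, as required.

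\smallskip
{\em Step 3: projection.} Let $\N^\circ$ be the polar cone of $\N$. Each unit
vector $z\in\N^\circ$ satisfies $\langle g,z\rangle\le\dist(g,\N)$. By
(\ref{distance}) and (\ref{gordon}), if $C_1$ is large enough, then
$\N^\circ\cap\ker G=\{0\}$ with probability at least
$1-e^{-K}\ge1-1/(2K)$. In this case the sum of $\N$ and the row space of $G$
is a convex cone with trivial polar, and hence is all of $\R^p$.

Let $h^0\in\R^p$ be supported on the nodes $u=u_i^*$, with
$10^{-\ell_i}h^0_u(T_u\xi)=\sigma_i(1-|\xi-\xi_i|^2/14)$. It satisfies
$\langle h^0,\Phi_i\rangle=\sigma_i$ for $i\in I$ and
$|\langle h^0,\Phi_j\rangle|<1$ for $j\notin I$. Write
$-h^0=h-G^{\mathsf T}f$ with $h\in\N$. Then
$\langle f,x_j\rangle=\langle h^0+h,\Phi_j\rangle$ for all $j$, so a positive
multiple of $f$ exposes our signed set.
\end{proof}

\subsection{Concatenation}

When independent configurations are concatenated, the probabilities of
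failure multiply. The same principle underlies the curves of \cite{BLN1}.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $N=n/2$ and $\Sigma=\sum_{k=2}^K\log_k(k/\theta_k)$. For each $s\ge1$
with $k_s=2^{s-1}+1\le K$, take
$$r_s=2+\Big\lceil\frac1s\log\frac1{\theta_{k_s}}\Big\rceil$$
copies of the configuration of Proposition~\ref{base} with $2^s$ in place of
$K$. Choose all copies independently and concatenate them.

Let $2^{s-1}<k\le2^s$ and $k\le K$. A given signed $k$-set fails to be
exposed with probability at most $2^{-sr_s}\le\theta_k/k^2$. By Markov's
inequality, the proportion of signed $k$-sets that are not exposed exceeds
$\theta_k$ with probability at most $1/k^2$. Since $\sum_{k\ge2}k^{-2}<1$,
there is an outcome in which this happens for no $k\le K$.

The dimension of the configuration is $d'=C_1\sum_s2^sr_s$. For $s\ge2$, each
of the $2^{s-2}$ integers $k$ with $2^{s-2}<k\le2^{s-1}$ satisfies
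$r_s\le3\log_k(k/\theta_k)$. Also $r_1\le3\log_2(2/\theta_2)$. Hence
$d'\le18C_1\Sigma$. As $K\le2\Sigma$, Lemma~\ref{complete} applies if
$C=18C_1+2$. The $k$-sets of vertices without antipodal pairs correspond to
signed $k$-sets, and the remaining $k$-sets form a proportion of at most
$\binom k2/(n-1)\le k^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $\Sigma$ be as above. If $d\ge K$ and a cs $d$-polytope has
$\mu_k\le\theta_k$ for all $k\le K$, then $\Sigma\le(1+C_0)d$ by
(\ref{total}). Conversely, apply Theorem~\ref{lower} to the numbers
$\theta_k/2$, which at most doubles $\Sigma$, and take $n$ large.
\end{proof}

\section{Nearly extremal polytopes}

To prove Theorem~\ref{extremal} we need polytopes with very many edges.
Adapting the acute sets of Gerencs\'er and Harangi \cite{GH}, Novik
\cite{Nov} constructed, for $D\ge3$, a cs $D$-polytope with $2^{D-1}+2$
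vertices in which any two non-antipodal vertices span an edge. We replace its
vertices by clusters, as was done for other polytopes in \cite{BLN1,BLN2}.

\begin{lemma}\label{edges}
For $d\ge7$ and even $n\ge2^d$, there is a cs $d$-polytope with $n$ vertices
and $\mu_2\le2^{7-d}$.
\end{lemma}
\begin{proof}
Let $\pm y_1,\dots,\pm y_r$, where $r=2^{d-6}+1$, be the vertices of Novik's
polytope in $\R^{d-4}$. Let $z_1,\dots,z_r\in\R^2$ be pairwise linearly
independent. Color the indices $i=1,\dots,n/2$ with colors
$\chi(i)\in\{1,\dots,r\}$ as evenly as possible. For a small $\epsilon>0$ put
$$x_i=\big((1-\epsilon i^2)\,y_{\chi(i)},\ i\,z_{\chi(i)}\big)\in\R^{d-2}.$$
Take a signed set $I$ consisting of two indices of different colors. There is
a functional $g$ with $g(y_{\chi(i)})=\sigma_i$ for $i\in I$ and
$|g(y_s)|<1$ for the other colors $s$. Choose functionals $g_\epsilon$ on
$\R^{d-4}$ and $h_\epsilon$ on $\R^2$, tending to $g$ and $0$ as
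$\epsilon\to0$, with
$$g_\epsilon(y_{\chi(i)})=\frac{\sigma_i}{1+\epsilon i^2}\quad\text{and}\quad
h_\epsilon(z_{\chi(i)})=\frac{2\epsilon i\,\sigma_i}{1+\epsilon i^2}
\quad\text{for}\quad i\in I.$$
If $j$ has the color of $i\in I$, the value of $(g_\epsilon,h_\epsilon)$ at
$x_j$ is $\sigma_i\big(1-\epsilon(j-i)^2/(1+\epsilon i^2)\big)$. For all
other $j$ the value tends to $g(y_{\chi(j)})$. So for small $\epsilon$ all
such signed sets are exposed. Lemma~\ref{complete} with $K=2$ gives a
polytope with $\mu_2\le1/r+2/n\le2^{7-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Let $0<c\le1/5$ be a small absolute constant, and let $2\le k\le cd$. Since
$\sum_{i=2}^k1/\log i=O(k/\log k)$, Theorem~\ref{lower} applies with $K=k$
and $\theta_2=\dots=\theta_k=k^{-3cd/k}\le\frac14k^{-cd/k}$. Consequently,
if $P$ is nearly extremal for $k$, then
\begin{equation}\label{near}
\log_k\frac1{\mu_k(P)}\ge\frac{cd}k\qquad\text{provided}\qquad
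n\ge4k^{2+cd/k}.
\end{equation}
The condition on $n$ holds if $n\ge2^d$, because
$4k^{2+cd/k}\le k^{5cd/k}\le2^d$.

Part (2) follows from (\ref{near}) and (\ref{total}).

For Part (3), fix $B$ with $\ln(cB)>C_0/c$. If $n\ge d^{4+cB}$, the condition
in (\ref{near}) holds for all $d/B\le k\le cd$. For large $d$, the sum of
$cd/k$ over this range exceeds $C_0d$. By (\ref{total}), $P$ cannot be nearly
extremal for all these $k$.

For Part (1), let $M$ be given by Proposition~\ref{weighted} for
$\eta'=c/4$. Suppose that $P$ is nearly extremal both for $2$ and for some
$k$ with $2M\le k\le cd$. By Lemmas \ref{compare} and \ref{edges} and by
(\ref{near}), we have $e_2\ge d-8$ and $e_k/\log k\ge cd/k$. The numbers
$e_i/\log i$ do not increase with $i$, so
$$\Big(1+\frac c4\Big)d\ \ge\ e_2+\sum_{i=M}^k\frac{e_i}{\log i}\ \ge\
d-8+\frac{cd}2.$$
Thus $k\le cd\le32$. This is impossible when $k\ge C$ and $C$ is large.
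\end{proof}

\section{Concluding remarks}

\subsection{Faces that are not simplices}

Propositions \ref{prod} and \ref{weighted} are stronger than
Theorem~\ref{upper}, since they count all $k$-tuples that lie in a common
proper face, of whatever dimension. For the $d$-cube we have
$\varepsilon_k=(1-2^{1-k})^d$. Here $e_2=d$ and all other $e_k$ are positive,
so the term $\eta'$ cannot be removed from Proposition~\ref{weighted}.

\subsection{Open questions}

Our results leave the following problems unsolved.
\begin{itemize}
\item The constants in Theorem~\ref{dimension} do not match. What is the
supremum of the numbers $\kappa$ for which (\ref{main}) remains true with the
sum over $k\ge M$ multiplied by $\kappa$? By Theorems \ref{upper} and
\ref{lower}, it is at least $1$ and finite.
\item Theorem~\ref{extremal} requires $d$ to be large. What is the smallest
dimension in which, for large $n$, no cs polytope maximizes all face numbers?
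\item For $d\ge7$ and $n\ge2^d$, the least value of $2^d\mu_2$ lies between
two positive absolute constants. Does it converge as $n\to\infty$ and then
$d\to\infty$?
\end{itemize}

\end{document}
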